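# One square root: a short proof that a single eigenvector certifies conformal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu proved that conformal rigidity of a vertex-transitive graph is certified by a single eigenvector. He proved the same for every graph whose relevant eigenspace satisfies a multiplicity bound. We give a short proof of both statements from the definitions. The main step is a formula that merges two eigenvectors into one: replace $Ac$ and $Bc$ by $(A^{\mathsf T}A+B^{\mathsf T}B)^{1/2}c$. The vertex-transitive case needs no representation theory. The general case needs no distinction between real, complex and quaternionic representations.

## 1. The theorem

Let $G=(V,E)$ be a finite connected graph with $n\ge2$ vertices. For $x\in\mathbb R^V$, define $\ell(x)\in\mathbb R^E$ by
$$\ell(x)_{uv}=(x(u)-x(v))^2 .$$
A *weighting* is a vector $w\in\mathbb R^E_{\ge0}$ with $\sum_e w_e=|E|$. Its Laplacian is the symmetric matrix $L(w)$ with $x^{\mathsf T}L(w)x=\langle w,\ell(x)\rangle$. Its eigenvalues are $0=\lambda_1(w)\le\dots\le\lambda_n(w)$. For the uniform weighting $\mathbf 1$ we write $L$ and $\lambda_k$, and we put $\mathcal E_\lambda=\ker(L-\lambda I)$.

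The graph is *lower conformally rigid* if $\lambda_2(w)\le\lambda_2$ for every weighting. It is *upper conformally rigid* if $\lambda_n(w)\ge\lambda_n$ for every weighting.

Fix $\Psi\le\operatorname{Aut}(G)$, viewed as a group of permutation matrices. Let $O_1,\dots,O_s$ be its edge orbits, and let $L_i$ be the Laplacian of the graph $(V,O_i)$. Each $L_i$ commutes with $\Psi$, and so does $L=\sum_iL_i$. Put
$$\ell_\Psi(x)=\big(x^{\mathsf T}L_ix\big)_{i=1}^s=\Big(\sum_{e\in O_i}\ell(x)_e\Big)_{i=1}^s,\qquad \mathcal O=\big(|O_i|\big)_{i=1}^s .$$
An *orbit-isometric embedding on $\mathcal E_\lambda$* is a map $v\mapsto(x_1(v),\dots,x_k(v))$ with all $x_j\in\mathcal E_\lambda$ and $\sum_j\ell_\Psi(x_j)=\gamma\mathcal O$ for some $\gamma>0$.

For a real irreducible representation $U$ of $\Psi$, put
$$d_U=\dim_{\mathbb R}U\,/\,\dim_{\mathbb R}\operatorname{End}_\Psi(U).$$
This is the dimension of $U$ over its endomorphism algebra.

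**Theorem** (Niu [1, Theorems 5.5, 6.7 and 6.9]). *Let $\lambda>0$ be an eigenvalue of $L$. Assume one of the following:*

- **(T)** *$\Psi$ is transitive on $V$.*
- **(M)** *Every real irreducible representation $U$ of $\Psi$ has multiplicity $m_U\le d_U$ in $\mathcal E_\lambda$.*

*Then:*

1. *$\ell_\Psi(\mathcal E_\lambda)$ is a convex cone.*
2. *There is an orbit-isometric embedding on $\mathcal E_\lambda$ if and only if a single $\varphi\in\mathcal E_\lambda$ satisfies $\ell_\Psi(\varphi)=\mathcal O$.*
3. *If $\lambda=\lambda_2$ (respectively $\lambda=\lambda_n$), such a $\varphi$ exists if and only if $G$ is lower (respectively upper) conformally rigid.*

### Previous work

Steinerberger and Thomas [2] introduced conformal rigidity. They characterized it by edge-isometric spectral embeddings, building on the duality in [4, 5]. They also gave a one-eigenvector sufficient condition for Cayley graphs.

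Gouveia, Steinerberger and Thomas [3] extended that condition to vertex-transitive graphs and asked whether it is necessary. They proved a version with several eigenvectors, and a version with complex eigenvectors for abelian Cayley graphs.

Niu [1] answered their question with the theorem above. His is the only earlier proof I know of, and it has four stages:

- It splits $\mathcal E_\lambda$ into isotypic components and identifies each isometrically with a tensor product.
- It factors invariant quadratic forms through Gram matrices over $\mathbb R$, $\mathbb C$ and $\mathbb H$. This requires constructing complex and quaternionic inner products, and using quaternionic Gram–Schmidt and Cholesky factorization.
- It derives (M) from (T) by Frobenius reciprocity.
- It connects embeddings to rigidity through the KKT conditions and Danskin's theorem. An alternative in [1, §4] uses separation followed by perturbation estimates.

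### What is new

The contribution is the proof. We use only one consequence of (T) or (M): *the eigenspace is spanned by the orbit of one vector.* One matrix square root then replaces the first two stages, and the third is no longer needed. Irreducible representations appear only in translating hypothesis (M), which is stated in terms of them. For the fourth stage we use one separating hyperplane, with no perturbation estimates.

The complete proof is Section 2. Its only outside ingredients are the spectral theorem, separation of a point from a compact convex set and, for (M) alone, Maschke's theorem. Section 3 gives two further consequences that are not in [1].

The square-root device itself is classical. It underlies Godement's convolution square roots of positive definite functions [6]; see [7, Proposition 3.2] for a finite-group version. Lemma 1 is also a real, finite-dimensional relative of the fact that normal states of a von Neumann algebra with a separating vector are vector states [8, §7.2]. We use none of these results.

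## 2. The proof

Let $\mathcal A$ be the real linear span of the matrices in $\Psi$. It contains $I$ and is closed under products. It is also closed under transposition, since $g^{\mathsf T}=g^{-1}$. Call a subspace $W\subseteq\mathbb R^V$ *cyclic* if $W=\mathcal Ac$ for some vector $c$, that is, if $W$ is spanned by one orbit.

**Lemma 1 (two vectors merge into one).** *Let $W$ be cyclic and let $x,y\in W$. Then there is $z\in W$ such that*
$$z^{\mathsf T}Mz=x^{\mathsf T}Mx+y^{\mathsf T}My$$
*for every matrix $M$ that commutes with $\Psi$.*

*Proof.* Write $W=\mathcal Ac$, $x=Ac$ and $y=Bc$, with $A,B\in\mathcal A$. Let $C$ be the positive semidefinite square root of $A^{\mathsf T}A+B^{\mathsf T}B$. Interpolating $\sqrt t$ at the eigenvalues shows that $C$ is a polynomial in that matrix. Hence $C\in\mathcal A$, and $z=Cc$ lies in $W$. Since $M$ commutes with every element of $\mathcal A$,
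$$z^{\mathsf T}Mz=c^{\mathsf T}MC^2c=c^{\mathsf T}M(A^{\mathsf T}A+B^{\mathsf T}B)c=x^{\mathsf T}Mx+y^{\mathsf T}My.\qquad\blacksquare$$

**Lemma 2.** *Under (T) or (M), the eigenspace $\mathcal E_\lambda$ is cyclic.*

*Proof.* Assume (T), and let $\delta$ be the indicator vector of a vertex. Then $\mathcal A\delta=\mathbb R^V$. The orthogonal projection $P$ onto $\mathcal E_\lambda$ is a polynomial in $L$, so it commutes with $\mathcal A$. Thus $\mathcal E_\lambda=P\mathcal A\delta=\mathcal A(P\delta)$.

Assume (M). By Maschke's theorem, the regular representation decomposes as $\mathbb R[\Psi]\cong\bigoplus_U U^{k_U}$. An equivariant linear map $\mathbb R[\Psi]\to U$ is determined by the image of the identity element, and that image is arbitrary. An equivariant map between nonisomorphic irreducibles is zero, because its kernel and image are invariant. Therefore
$$\dim_{\mathbb R} U=\dim_{\mathbb R}\operatorname{Hom}_\Psi(\mathbb R[\Psi],U)=k_U\dim_{\mathbb R}\operatorname{End}_\Psi(U),$$
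so $k_U=d_U\ge m_U$. Discarding the surplus summands gives an equivariant surjection $\mathbb R[\Psi]\to\mathcal E_\lambda$. If $c$ is the image of the identity element, then $\mathcal E_\lambda=\mathcal Ac$. $\blacksquare$

**Proof of parts 1 and 2.** Apply Lemma 1 with $W=\mathcal E_\lambda$ and $M=L_1,\dots,L_s$. It shows that $\ell_\Psi(\mathcal E_\lambda)$ is closed under addition. This set is also closed under nonnegative scaling, since $\ell_\Psi(tx)=t^2\ell_\Psi(x)$. So it is a convex cone.

In particular, if $\sum_j\ell_\Psi(x_j)=\gamma\mathcal O$ with $x_j\in\mathcal E_\lambda$ and $\gamma>0$, then $\mathcal O\in\ell_\Psi(\mathcal E_\lambda)$. Conversely, a single $\varphi$ with $\ell_\Psi(\varphi)=\mathcal O$ is an orbit-isometric embedding with $k=1$. $\blacksquare$

Part 3 follows from part 2 and the next lemma. The lemma is known ([2, Proposition 4.3] for trivial $\Psi$, and [1, Theorem 5.5] in general). We prove it directly.

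**Lemma 3.** *Let $\Psi\le\operatorname{Aut}(G)$ be arbitrary, and let $\lambda=\lambda_2$ (respectively $\lambda_n$). Then $G$ is lower (respectively upper) conformally rigid if and only if it has an orbit-isometric embedding on $\mathcal E_\lambda$.*

*Proof.* Put $\sigma=1$ in the lower case and $\sigma=-1$ in the upper case. Let $S$ be the set of unit vectors in $\mathbb R^V$ with coordinate sum zero. The minimum and maximum of $\langle w,\ell(x)\rangle$ over $x\in S$ are $\lambda_2(w)$ and $\lambda_n(w)$. So rigidity says exactly that no weighting $w$ satisfies
$$\sigma\big(\langle w,\ell(x)\rangle-\lambda\big)>0\quad\text{for all }x\in S.\tag{$*$}$$

*Suppose that $G$ is rigid.* We claim that $p=(\lambda/|E|)\mathbf 1$ lies in the compact convex set $\operatorname{conv}\ell(S)$. If not, some $h\in\mathbb R^E$ satisfies
$$\sigma\langle h,\ell(x)-p\rangle>0\quad\text{for all }x\in S.$$
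On $S$ we also have
$$\sigma\langle\mathbf 1,\ell(x)-p\rangle=\sigma(x^{\mathsf T}Lx-\lambda)\ge0 .$$
Choose $t>0$ so large that $h+t\mathbf 1$ has positive entries, and rescale this vector to a weighting $w$. Then $\sigma\langle w,\ell(x)-p\rangle>0$ on $S$. Since $\langle w,p\rangle=\lambda$, this is $(*)$, a contradiction.

Thus $p=\sum_ja_j\ell(x_j)$ with $x_j\in S$, $a_j>0$ and $\sum_ja_j=1$. Summing over all edges gives $\lambda=\sum_ja_j\,x_j^{\mathsf T}Lx_j$. As $\lambda$ is the minimum (respectively maximum) of $x^{\mathsf T}Lx$ on $S$, every $x_j$ attains it, so $x_j\in\mathcal E_\lambda$. Summing over each orbit instead gives
$$\sum_j\ell_\Psi(\sqrt{a_j}\,x_j)=\frac{\lambda}{|E|}\,\mathcal O,$$
which is the required embedding.

*Conversely,* suppose there is an embedding. After rescaling and dropping zero vectors, we have $\sum_j\ell_\Psi(x_j)=\mathcal O$ with nonzero $x_j\in\mathcal E_\lambda$. Averaging over $\Psi$ replaces each coordinate of a vector in $\mathbb R^E$ by its mean over the edge orbit. Hence
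$$\sum_{g\in\Psi}\sum_j\ell(gx_j)=|\Psi|\,\mathbf 1 .$$
Each $gx_j$ lies in $\mathcal E_\lambda$, so $\langle\mathbf 1,\ell(gx_j)\rangle=\lambda\|gx_j\|^2$. For every weighting $w$, it follows that
$$\sum_{g,j}\Big(\langle w,\ell(gx_j)\rangle-\lambda\|gx_j\|^2\Big)=|\Psi|\,\langle w-\mathbf 1,\mathbf 1\rangle=0 .$$
Each $gx_j$ is a nonzero multiple of a vector in $S$, so $(*)$ would give every term the same strict sign. Therefore $(*)$ fails for every $w$, and $G$ is rigid. $\blacksquare$

This completes the proof of the theorem.

## 3. Two further consequences

This section is not needed for the theorem. First, the same square root bounds the size of a certificate for every graph.

**Proposition 4.** *Let $\Psi\le\operatorname{Aut}(G)$ be arbitrary. Let $r$ be either the number of vertex orbits of $\Psi$ or $\max_U\lceil m_U/d_U\rceil$. If there is an orbit-isometric embedding on $\mathcal E_\lambda$, then there is one with $r$ coordinates. In particular, $r$ eigenvectors suffice to certify lower or upper conformal rigidity.*

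*Proof.* As in Lemma 2, we have $\mathcal E_\lambda=\mathcal Ac_1+\dots+\mathcal Ac_r$ for suitable vectors $c_i$. For the first value of $r$, project one vertex indicator from each vertex orbit. For the second, use a surjection $\mathbb R[\Psi]^r\to\mathcal E_\lambda$.

Stack the $c_i$ into a column $c$, and stack the coordinates $x_1,\dots,x_k$ of the embedding into a column $x$. Then $x=Ac$ for a $k\times r$ block matrix $A$ with blocks in $\mathcal A$. The $r\times r$ block matrix $C=(A^{\mathsf T}A)^{1/2}$ is a polynomial in $A^{\mathsf T}A$, so its blocks also lie in $\mathcal A$. Thus $Cc$ consists of $r$ vectors $z_1,\dots,z_r\in\mathcal E_\lambda$. Since $L_i$ commutes with $\mathcal A$,
$$\sum_{j=1}^r z_j^{\mathsf T}L_iz_j=c^{\mathsf T}(I_r\otimes L_i)C^2c=c^{\mathsf T}(I_r\otimes L_i)A^{\mathsf T}Ac=\sum_{j=1}^k x_j^{\mathsf T}L_ix_j$$
for every $i$. The last assertion follows from Lemma 3. $\blacksquare$

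Second, (M) is exactly the condition under which convexity holds for all invariant quadratic maps.

**Proposition 5.** *The following are equivalent:*

1. *Hypothesis (M) holds.*
2. *$\mathcal E_\lambda$ is cyclic.*
3. *For every finite list $M_1,\dots,M_q$ of symmetric matrices commuting with $\Psi$, the set $\{(x^{\mathsf T}M_ix)_{i=1}^q:x\in\mathcal E_\lambda\}$ is convex.*

*Proof.* Lemmas 2 and 1 give (1) ⇒ (2) ⇒ (3). A cyclic space is a quotient of $\mathbb R[\Psi]\cong\bigoplus_UU^{d_U}$, so (2) ⇒ (1).

Assume (3), and take the $M_i$ to be a basis of the symmetric matrices commuting with $\Psi$. Let $b_1,\dots,b_m$ be a basis of $\mathcal E_\lambda$. The set in (3) is a convex cone, so some $z\in\mathcal E_\lambda$ satisfies
$$z^{\mathsf T}Mz=\sum_jb_j^{\mathsf T}Mb_j$$
for every symmetric $M$ commuting with $\Psi$. Take $M$ to be the orthogonal projection onto the invariant subspace $(\mathcal Az)^\perp$. The left side is zero, so $Mb_j=0$ for every $j$. Hence $\mathcal E_\lambda=\mathcal Az$, which is (2). $\blacksquare$
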